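\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\title{On strong chains and stationary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inamdar, strengthening a theorem of Shelah, proved that no $\omega_3$-sequence of subsets of $\omega_2$ increases modulo finite with all differences of size $\aleph_2$. We give a short proof of his theorem, for functions as well as sets and with any infinite cardinal in place of $\aleph_0$. The proof thins out one stationary set and examines one of its limit points. We then deduce his two further main theorems from this one, under a weaker requirement on the chains.
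\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC. The letters $\theta,\vartheta,\kappa,\lambda,\mu,\rho,\sigma$ stand for infinite cardinals, and $\theta^{+\gamma}$ is the $\gamma$th successor of $\theta$.

Our subject is the length of sequences of functions on $\kappa$ which increase modulo sets of size less than $\theta$, where $\theta<\kappa$. There are two orders to consider. For ordinal-valued functions $f,g$ on $\kappa$, write
\begin{itemize}
\item $f\ll_\theta g$ if $f(\xi)\geq g(\xi)$ for fewer than $\theta$ many $\xi$;
\item $f<_\theta g$ if $f(\xi)>g(\xi)$ for fewer than $\theta$ many $\xi$, and $f(\xi)<g(\xi)$ for $\kappa$ many $\xi$.
\end{itemize}
A \emph{chain of length $\lambda$} in either order is a sequence $\langle f_\alpha\mid\alpha<\lambda\rangle$ in which $f_\alpha$ is below $f_\beta$ whenever $\alpha<\beta$. Every $\ll_\theta$-chain is a $<_\theta$-chain. The order $<_\theta$ also accommodates chains of sets, through their characteristic functions.

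When $\kappa=\theta^+$, long chains may exist. The following answered questions of Hajnal and Szentmikl\'ossy.

\begin{theorem}[Koszmider \cite{kosets,kofunctions}]
Each of $({}^{\omega_1}2,<_{\aleph_0})$ and $({}^{\omega_1}\omega_1,\ll_{\aleph_0})$ consistently has a chain of length $\omega_2$.
\end{theorem}

Shelah \cite{shelah} showed that one cardinal higher the situation is different: $({}^{\theta^{++}}\theta^{++},\ll_\theta)$ never has a chain of length $\theta^{+++}$. His proof is also presented in \cite[\S2.3]{dzamonja}. The extension to $<_\theta$, and thereby to sets, is the main theorem of Inamdar's paper \cite{inamdar}, and our purpose is to give it a simpler proof.

\begin{thma}[Inamdar]
The following hold for every infinite cardinal $\theta$.
\begin{enumerate}
\item The space $({}^{\theta^{++}}\theta^{++},<_\theta)$ has no chain of length $\theta^{+++}$.
\item No sequence $\langle S_\alpha\mid\alpha<\theta^{+++}\rangle$ of subsets of $\theta^{++}$ satisfies both $|S_\alpha\setminus S_\beta|<\theta$ and $|S_\beta\setminus S_\alpha|=\theta^{++}$ whenever $\alpha<\beta$.
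\end{enumerate}
\end{thma}

The proofs in \cite{shelah,dzamonja,inamdar} follow a common plan. One fixes families of small subsets of the domain and of the range. For each pair of such sets, one restricts the functions to the first and rounds their values up into the second, and so obtains a convex equivalence relation on the indices. One then finds a club on which each of these relations is either trivial or discrete. Finally one shows that a suitable relation is discrete there, and counts.

We keep the final count and dispense with the rounded functions, the equivalence relations and the dichotomy. Each index $\delta$ of cofinality $\theta^+$ selects $\theta$ many points of the graph of $f_\delta$ at which $f_{\delta+1}$ is larger. Stationarily many indices make their selections inside one set of size $\theta$, and this is already contradictory at any one of those indices which is a limit of the others.

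Inamdar proves two further main theorems, for $\ll_\theta$, by a separate argument \cite[\S4]{inamdar}. We show that both reduce to the theorem behind Theorem~A, and the reduction yields them for $<_\theta$ too.

\begin{thmb}
If $\kappa$ is a limit cardinal and $\theta<\kappa<\aleph_\kappa$, then neither $({}^\kappa\kappa,\ll_\theta)$ nor $({}^\kappa\kappa,<_\theta)$ has a chain of length $\kappa^+$.
\end{thmb}

\begin{thmc}
If $\theta\leq\mu<\theta^{+(\theta^{++})}$, then $({}^{\theta^{++}}\mu,\ll_\theta)$ has no chain of length $\mu^+$. If moreover $\mu\geq\theta^{++}$, then neither does $({}^{\theta^{++}}\mu,<_\theta)$.
\end{thmc}

The paper \cite{inamdar} also has conditional variants, with hypotheses on covering and meeting numbers or on partition relations. We neither use nor reprove these.

Section~\ref{sec:prep} contains two pigeonhole lemmata. Theorem~A is proved in Section~\ref{sec:main}, using only the first of them. Theorems~B and~C are deduced in Section~\ref{sec:larger}.

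\section{Preparatory lemmata}\label{sec:prep}

We use three textbook facts about an uncountable regular cardinal $\lambda$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For regular $\sigma<\lambda$, the set $\{\delta<\lambda\mid\cf(\delta)=\sigma\}$ is stationary.
\item\label{S2} A function on a stationary subset of $\lambda$ which takes fewer than $\lambda$ values is constant on a stationary set.
\item\label{S3} Every stationary $T\subseteq\lambda$ has an element $\delta$ with $\sup(T\cap\delta)=\delta$, since the limit points of $T$ form a club.
\end{enumerate}

\begin{lemma}\label{lem:thin}
Let $S\subseteq\theta^{+++}$ be stationary, let $|Z|\leq\theta^{++}$, and let $x_\delta\in[Z]^\theta$ for $\delta\in S$. Then $|\bigcup_{\delta\in T}x_\delta|=\theta$ for some stationary $T\subseteq S$.
\end{lemma}

\begin{proof}
If $|Z|=\theta$, take $T=S$. Otherwise $|Z|$ is a regular cardinal above $\theta$. Well-order $Z$ in type $|Z|$. Every $x_\delta$ lies in a proper initial segment, so by \ref{S2} stationarily many lie in the same one. Shrink $S$ to this stationary set and $Z$ to this segment. This lowers $|Z|$, so after at most two rounds $|Z|=\theta$.
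\end{proof}

The second lemma is needed only for Theorems~B and~C.

\begin{lemma}\label{lem:meet}
Let $\sigma$ and $\lambda$ be regular, let $|Z|<\min\{\lambda,\sigma^{+\sigma}\}$, and let $x_\alpha\in[Z]^\sigma$ for $\alpha<\lambda$. Then some $B\in[Z]^\sigma$ satisfies $|B\cap x_\alpha|=\sigma$ for $\lambda$ many $\alpha$.
\end{lemma}

\begin{proof}
Among the sets $B\subseteq Z$ with $|B\cap x_\alpha|=\sigma$ for $\lambda$ many $\alpha$, of which $Z$ is one, choose one of least size $\rho$. Suppose that $\rho>\sigma$. As $\rho<\sigma^{+\sigma}$, either $\rho$ is a successor cardinal or $\cf(\rho)<\sigma$. Well-order $B$ in type $\rho$. In either case, every subset of $B$ of size $\sigma$ has $\sigma$ many points in some proper initial segment. There are only $\rho<\lambda$ such segments, so one of them contains $\sigma$ many points of $x_\alpha$ for $\lambda$ many $\alpha$. This contradicts the minimality of $\rho$.
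\end{proof}

\section{\texorpdfstring{The space $({}^{\theta^{++}}\tau,<_\theta)$}{The main theorem}}\label{sec:main}

Given a $<_\theta$-chain $\langle f_\alpha\mid\alpha<\lambda\rangle$ of functions on $\kappa$, put
\[
J_\alpha:=\{(\xi,f_\alpha(\xi))\mid \xi<\kappa\text{ and }f_\alpha(\xi)<f_{\alpha+1}(\xi)\}.
\]
This set has $\kappa$ many points, no two with the same first coordinate.

\begin{theorem}\label{thm:main}
For every ordinal $\tau<\theta^{+++}$, the space $({}^{\theta^{++}}\tau,<_\theta)$ has no chain of length $\theta^{+++}$.
\end{theorem}

\begin{proof}
Let $\kappa:=\theta^{++}$ and suppose that $\langle f_\alpha\mid\alpha<\kappa^+\rangle$ is such a chain. For each $\delta<\kappa^+$ of cofinality $\theta^+$, choose a cofinal set $C_\delta\subseteq\delta$ of order type $\theta^+$. There are only $\theta^+$ pairs from $C_\delta$, and each is out of order at fewer than $\theta$ coordinates. So there is $\epsilon_\delta<\kappa$ such that
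\begin{equation}\label{eq:mono}
f_\beta(\xi)\leq f_\gamma(\xi)\quad\text{for all $\beta<\gamma$ in $C_\delta$ and all $\xi\in[\epsilon_\delta,\kappa)$.}
\end{equation}
Choose also a set $x_\delta\subseteq J_\delta$ of $\theta$ many points, all with first coordinate at least $\epsilon_\delta$.

By \ref{S1}, \ref{S2} and Lemma~\ref{lem:thin} with $Z=\kappa\times\tau$, there is a stationary set $T$ of such ordinals $\delta$ on which $\epsilon_\delta$ is constant and for which $B:=\bigcup_{\delta\in T}x_\delta$ has size $\theta$. By \ref{S3}, fix $\delta\in T$ with $\sup(T\cap\delta)=\delta$. For $\beta\in C_\delta$, consider the part of $B$ below the graph of $f_\beta$:
\[
B_\beta:=\{(\xi,\zeta)\in B\mid \zeta<f_\beta(\xi)\}.
\]
All points of $B$ have first coordinate at least $\epsilon_\delta$, so by \eqref{eq:mono} these sets are $\subseteq$-increasing in $\beta$. Since $|B|=\theta$ and $\otp(C_\delta)=\theta^+$, they are constant from some $\beta\in C_\delta$ onwards.

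Now pick $\alpha\in T$ and $\gamma\in C_\delta$ with $\beta<\alpha<\alpha+1<\gamma$. As $f_\beta<_\theta f_\alpha$ and $f_{\alpha+1}<_\theta f_\gamma$, all but fewer than $\theta$ of the points $(\xi,f_\alpha(\xi))$ of $x_\alpha$ satisfy
\[
f_\beta(\xi)\leq f_\alpha(\xi)<f_{\alpha+1}(\xi)\leq f_\gamma(\xi).
\]
Since $|x_\alpha|=\theta$, there is such a point. It belongs to $B_\gamma\setminus B_\beta$, contrary to the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clause (i) is the case $\tau=\theta^{++}$. The characteristic functions of a sequence as in (ii) would form a $<_\theta$-chain, so (ii) is the case $\tau=2$.
\end{proof}

The gap between $\theta^+$ and $\kappa$ is what allows us to choose $\epsilon_\delta$. For Koszmider's chains on $\omega_1$, the $\aleph_1$ many finite exceptional sets along $C_\delta$ need not have bounded union.

\section{\texorpdfstring{The space $({}^\kappa\mu,<_\theta)$}{Larger spaces}}\label{sec:larger}

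Theorems~B and~C both come from the next statement. Its proof extracts from a chain in a larger space a chain of the kind just excluded.

\begin{theorem}\label{thm:larger}
If $\theta^{++}\leq\kappa\leq\mu<\theta^{+(\theta^{++})}$, then $({}^\kappa\mu,<_\theta)$ has no chain of length $\mu^+$.
\end{theorem}

\begin{proof}
Let $\sigma:=\theta^{++}$ and suppose that $\langle f_\alpha\mid\alpha<\mu^+\rangle$ is such a chain. Apply Lemma~\ref{lem:meet} with $Z=\kappa\times\mu$ and $\lambda=\mu^+$ to arbitrary sets $x_\alpha\in[J_\alpha]^\sigma$. We obtain $B\subseteq\kappa\times\mu$ of size $\sigma$ and $T\subseteq\mu^+$ of size $\mu^+$ such that $|B\cap J_\alpha|=\sigma$ for all $\alpha\in T$. Let $X\subseteq\kappa$ and $Y\subseteq\mu$ be the projections of $B$. Then $|X|=\sigma$ and $\tau:=\otp(Y)+1<\sigma^+$. For $\alpha\in T$ define $g_\alpha:X\to\tau$ by
\[
g_\alpha(\xi):=\otp(Y\cap f_\alpha(\xi)).
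\]

Let $\alpha<\beta$ be in $T$. If $g_\alpha(\xi)>g_\beta(\xi)$ then $f_\alpha(\xi)>f_\beta(\xi)$, so this happens for fewer than $\theta$ many $\xi$. On the other hand, all but fewer than $\theta$ of the $\sigma$ many points $(\xi,f_\alpha(\xi))$ of $B\cap J_\alpha$ satisfy $f_\alpha(\xi)<f_{\alpha+1}(\xi)\leq f_\beta(\xi)$. For these we have $g_\alpha(\xi)<g_\beta(\xi)$, because $f_\alpha(\xi)\in Y$.

Identifying $X$ with $\sigma$ by any bijection, we conclude that $\langle g_\alpha\mid\alpha\in T\rangle$ is a chain in $({}^\sigma\tau,<_\theta)$ of length $\mu^+\geq\sigma^+$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\kappa=\aleph_\gamma$, so that $\gamma<\kappa$, and let $\vartheta:=\max\{\theta,|\gamma|\}<\kappa$. As $\kappa$ is a limit cardinal and $\gamma<\vartheta^{++}$,
\[
\vartheta^{++}<\kappa<\aleph_{\vartheta^{++}}\leq\vartheta^{+(\vartheta^{++})}.
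\]
Every $\ll_\theta$-chain and every $<_\theta$-chain is a $<_\vartheta$-chain. So Theorem~\ref{thm:larger} applies, with $\vartheta$ in place of $\theta$ and with $\mu=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $\mu\geq\theta^{++}$, apply Theorem~\ref{thm:larger} with $\kappa=\theta^{++}$. If $\theta\leq\mu<\theta^{++}$, we argue as in \cite[Proposition~4.1]{inamdar}. Given a $\ll_\theta$-chain, there are at most $\mu$ coordinates $\xi$ at which $\langle f_\alpha(\xi)\mid\alpha\leq\mu\rangle$ fails to be strictly increasing. Any other coordinate gives an order-preserving map from $\mu+1$ into $\mu$, which is impossible.
\end{proof}

\section{Acknowledgements}

Theorem~A, and Theorems~B and~C for $\ll_\theta$, are due to Inamdar \cite{inamdar}. Two ideas in the proof of Theorem~\ref{thm:main} come from Shelah \cite{shelah}: discarding the exceptional coordinates of $\theta^+$ many functions at once, and playing these functions against $\theta$ many pairs of a coordinate and a value. A related count, under Chang's Conjecture, appears in \cite{vv}. Passing to a limit point along whose ladder a sequence of functions increases pointwise is a familiar device in Shelah's pcf theory; see \cite{kojman}. The proof of Lemma~\ref{lem:thin} is the standard computation of the cofinality of $([\theta^{++}]^\theta,\subseteq)$, applied directly to the sets at hand. Lemma~\ref{lem:meet} is a version of the induction in \cite[Lemma~2.3(vi)]{inamdar}, for which Inamdar credits Rinot.

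\end{document}
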